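\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Remarks on Graviton Dispersion and the Opacity of the Vacuum}
\vskip 0.5in
{\bf Abstract}
\end{center}

\noindent
{\small
If the vacuum is a stable, parity-symmetric medium whose response is retarded and
local in space, a graviton velocity $v = 1 \pm \omega/M_1$ must be accompanied by
absorption. This absorption slows down cosmic rays even when Cherenkov emission is
forbidden. For a wave equation of second order in space derivatives, and a linear
law extending to $10^8$~GeV, we find $M_1 \gtrsim 2 \times 10^{30}$~GeV in the
superluminal case, some thirty orders of magnitude beyond the direct limits. In the
subluminal case we find $M_1 \gtrsim 2 \times 10^{29}$~GeV, nine orders of magnitude
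beyond the Cherenkov limit with the same cosmic-ray input. If wave fronts cannot
outrun light, the transparency of space to GW170817 also implies
$c_g - c_\gamma \lesssim 4 \times 10^{-19}$ in the LIGO band.}

\vskip 0.5in
\newpage

A decade of observations, beginning with GW150914~\cite{LIGO}, has made the
propagation of gravitational waves an experimental subject. One would like to know
whether it can be tested at the level where quantum gravity might appear. Soon after
the discovery, Ellis, Mavromatos and Nanopoulos~\cite{EMN} obtained the limit
$M_1 \gtrsim 100$~keV on the scale of a linear energy dependence in the graviton
velocity, rising to 400~keV with GW151226. From a tentative $\gamma$-ray counterpart
they also inferred $c_g - c_\gamma \lesssim 10^{-17}$ for the velocities of gravity
and light. That counterpart remains unconfirmed, and the limits on superluminal
dispersion still fall short of the Planck mass, $M_P \simeq 1.2 \times 10^{19}$~GeV,
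by about nineteen orders of magnitude.

Here we strengthen both constraints by using the link between dispersion and
absorption. First, we prove that linear dispersion of either sign requires a minimum
amount of absorption in any vacuum of the class specified below. The resulting energy
loss of cosmic rays is of first order in $1/M_1$, whereas the Cherenkov loss is of
second order, and this pushes $M_1$ far above $M_P$. Secondly, we show that if no wave
front travels faster than light, a superluminal group velocity in the LIGO band is
limited by the opacity in that band. We use units with $\hbar = c_\gamma = 1$.

The proposal that space-time foam might behave as a refractive medium~\cite{aemn}
motivates group velocities of the form
\begin{equation}
v \; \simeq \; 1 - \xi \left( \frac{\omega}{M_n} \right)^n , \qquad n = 1, 2 ,
\label{law}
\end{equation}
which are subluminal for $\xi = +1$ and superluminal for $\xi = -1$. The
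LIGO-Virgo-KAGRA Collaboration constrains the dispersion relation
$\omega^2 = k^2 + A_\alpha k^\alpha$, where $A_3 = -\xi/M_1$ and
$A_4 = -2\xi/3M_2^2$. Its GWTC-4.0 limits~\cite{GWTC4} correspond in order of
magnitude to $M_1 \gtrsim 0.1$--1~GeV and $M_2 \gtrsim 0.01$--0.1~eV. For
$\xi = +1$, much stronger limits follow from the absence of gravitational Cherenkov
radiation by cosmic rays~\cite{Caves,MN,KT,KY,Artola}, provided that (\ref{law})
holds up to cosmic-ray energies. For example, Kiyota and Yamamoto~\cite{KY} find the
equivalent of $M_1 \gtrsim 5 \times 10^{26}$~GeV for a pointlike particle of
$10^{11}$~GeV travelling 1~Mpc. For $\xi = -1$ there is no Cherenkov radiation.

It was emphasised by Parentani~\cite{Parentani} and by Liberati and
Maccione~\cite{LM} that the Kramers-Kronig relations tie Lorentz-violating dispersion
to dissipation. The latter authors constrained the damping of photons, electrons and
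neutrinos, and remarked that observable gravitational waves have too little energy
to give a useful limit. We combine their starting point with two other established
ideas: the dispersion of a passive system in a finite band obeys rigorous
inequalities~\cite{passive}, and an absorbing medium drains energy from a fast
particle through virtual quanta, as in the theory of ionisation loss~\cite{Fermi}.
To our knowledge, the gravitational inequalities and limits derived below are new.

We work in the rest frame of the vacuum, which we take to be homogeneous, isotropic
and parity-symmetric. As in the Cherenkov analyses, matter is Lorentz-invariant and
minimally coupled. The two transverse traceless modes, canonically normalised, then
share the retarded propagator
\begin{equation}
D(\omega,k) \; = \; \frac{1}{k^2 - \omega^2 - \Pi(\omega,k)} \, ,
\qquad \Pi(-\omega,k) = \Pi(\omega,k)^* .
\label{prop}
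\end{equation}
Let $\Lambda$ be an energy up to which (\ref{law}) is supposed to hold. We make three
assumptions.
\begin{itemize}
\item[(a)] {\it Stability.} The vacuum is a ground state, so it can absorb energy but
cannot supply it: $\omega \, \im \Pi \ge 0$ for real $\omega$ and $k$.
\item[(b)] {\it Retarded, spatially local response.} The wave equation has at most
$2d$ space derivatives, $\Pi = \sum_{j=0}^{d} k^{2j} \, \Pi_j(\omega)$. Each $\Pi_j$
is analytic for $\im \omega > 0$, continuous up to the real axis, and
${\cal O}(|\omega|^{2d-2j})$ at infinity.
\item[(c)] {\it Weak modification.} We have $|\Pi| \le \epsilon \, \omega^2$ for
$0 < \omega \le \Lambda$ and $\omega \le k \le \sqrt{2} \, \omega$. In numerical
results we take $\epsilon = 10^{-4}$.
\end{itemize}
The case $d = 1$ is the gravitational analogue of a medium with arbitrary
frequency-dependent permittivity and permeability, and includes any causal vacuum
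refractive index. Taking $d = 3$ also admits the $k^4$ and $k^6$ terms of
Ho\v{r}ava gravity~\cite{Horava}. Assumption (b) requires effects to follow their
causes in the preferred frame, but it allows signals faster than light.

The propagation of waves is governed by $F(\omega) \equiv \Pi(\omega,\omega)$, since
the wave number is $k = \omega + F/2\omega$ to first order in $\Pi$. Comparing
$1/v = d(\re k)/d\omega$ with (\ref{law}) gives
$\re F = 2 \xi \omega^{n+2}/[(n+1) M_n^n]$. We therefore define linear dispersion by
\begin{equation}
\re F(\omega) \; = \; \frac{\xi \, \omega^3}{M_1} + q(\omega^2) + r(\omega) \, ,
\qquad 0 < \omega < \Lambda .
\label{ReF}
\end{equation}
Here $q$ is any polynomial of degree at most $d$, which allows for a constant shift
in the velocity and, if $d \ge 2$, for a quadratic term. The remainder $r$ allows for
small departures from an exact power law. No form is assumed for the dispersion above
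$\Lambda$.

We first show that (\ref{ReF}) forces absorption {\it below} $\Lambda$. The function
\begin{equation}
z(t) \; = \; t - \sqrt{t^2 - 1}
\end{equation}
is analytic in the upper half-plane, with the branch chosen so that $z \simeq 1/2t$
at infinity. On the real axis, $z = e^{-i\theta}$ for $t = \cos\theta$ with
$0 \le \theta \le \pi$, while for $|t| > 1$ it is real and has the sign of $t$. Let
$m \ge 2d + 3$ be an odd integer. By (b), $z(\omega/\Lambda)^m F(\omega)$ is analytic
in the upper half-plane and is ${\cal O}(|\omega|^{-3})$, so its integral along the
real axis vanishes. Its imaginary part is even in $\omega$. Hence, writing
$\omega = \Lambda \cos\theta$ in the first term,
\begin{equation}
\int_0^\Lambda \left( \cos m\theta \; \im F - \sin m\theta \; \re F \right) d\omega
\; + \int_\Lambda^\infty z^m \, \im F \, d\omega \; = \; 0 \, .
\label{sumrule}
\end{equation}
By (a), $\im F \ge 0$ for $\omega > 0$. The last integral is therefore non-negative,
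and
\begin{equation}
\int_0^\Lambda \im F \, d\omega \; \ge \;
- \int_0^\Lambda \sin m\theta \; \re F \, d\omega \, .
\label{ineq}
\end{equation}

To evaluate the right-hand side we need
$J_l = \int_0^{\pi/2} \sin m\theta \cos^l\theta \sin\theta \, d\theta$. For even $l$,
$\cos^l\theta \sin\theta$ is a combination of
$\sin\theta, \sin 3\theta, \dots, \sin (l+1)\theta$. Distinct odd harmonics are
orthogonal on $[0,\pi/2]$, so $J_l = 0$ for even $l \le m - 3$, and the polynomial
$q$ drops out. For $l = 3$ we use
$\cos^3\theta \sin\theta = \frac14 \sin 2\theta + \frac18 \sin 4\theta$ to obtain
\begin{equation}
J_3 \; = \; b_m \sin\frac{m\pi}{2} \, , \qquad
b_m \; \equiv \; \frac{6}{(m^2 - 4)(m^2 - 16)} \, .
\end{equation}
The sign of $J_3$ alternates, so we may take $m$ to be the smallest odd integer
$\ge 2d+3$ for which $\sin(m\pi/2) = -\xi$. Then, {\it for either sign of} $\xi$,
\begin{equation}
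\int_0^\Lambda \im F \, d\omega \; \ge \;
b_m \frac{\Lambda^4}{M_1} - \int_0^\Lambda |r| \, d\omega \, .
\label{absorb}
\end{equation}
For $d = 1$ the coefficient is $b_5 = 2/63$ in the superluminal case and
$b_7 = 2/495$ in the subluminal case. A remainder with $|r| \le \eta \, \omega^3/M_1$
merely replaces $b_m$ by $b_m - \eta/4$, and we neglect it from now
on.\footnote{A superluminal example with $d = 1$ is
$\Pi = (2 i \omega^3/\pi M_1) \ln (1 + i\Omega/\omega)$, where
$\Lambda \ll \Omega \ll \epsilon M_1$. For $0 < \omega \ll \Omega$ it has
$\re F \simeq -\omega^3/M_1$ and
$\im F \simeq (2\omega^3/\pi M_1) \ln(\Omega/\omega)$, in accord with
(\ref{absorb}).}

We next calculate the effect of this absorption on a massless fermion of momentum
$p$. To first order in Newton's constant $G_N$, its energy loss is a sum of
non-negative terms, one for each state in which the gravitational field and the medium
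carry off energy $\omega$ and momentum ${\bf k}$. We obtain a lower bound by keeping
only the states of helicity $\pm 2$. By isotropy these couple only through the
transverse traceless field, whose spectral density is $2 \, \im D$ per polarisation.

The interaction is $\sqrt{8\pi G_N} \, \phi \, e_{ij} T^{ij}$, where $\phi$ is the
canonical amplitude and $e_{ij}$ is a real transverse traceless tensor with
$e_{ij} e_{ij} = 1$. Let $Q^2 = k^2 - \omega^2$, and let ${\bf p}_T$ be the component
of the fermion momentum perpendicular to ${\bf k}$, which is the same before and
after the emission. The vertex is then $\sqrt{8\pi G_N} \, \bar u' \gamma^i u \, a_i$
with $a_i = e_{ij} p_T^j$, and its spin-averaged square is
$8\pi G_N [ 4 ({\bf p}_T \cdot {\bf a})^2 + Q^2 {\bf a}^2 ]$. Summing over the two
polarisations gives $\sum ({\bf p}_T \cdot {\bf a})^2 = p_T^4/2$ and
$\sum {\bf a}^2 = p_T^2$, so that
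\begin{equation}
\sum |{\cal M}|^2 \; = \; 16 \pi G_N \left( p_T^4 + \tfrac12 Q^2 p_T^2 \right) .
\end{equation}
The power lost in these channels is
\begin{equation}
{\cal P} = \frac{1}{2p} \int_0^p \omega \, d\omega \int \frac{d^3k}{(2\pi)^4} \;
2 \, \im D \;\, 2\pi \, \delta ( 2 {\bf p} \cdot {\bf k} - 2 p \omega - Q^2 )
\sum |{\cal M}|^2 .
\end{equation}
The delta function fixes the angle between ${\bf p}$ and ${\bf k}$, giving
$p_T^2 = (Q^2/k^2) [ p (p - \omega) - Q^2/4 ]$, and leaves
\begin{equation}
{\cal P} \; = \; \frac{G_N}{\pi p^2} \int_0^p \omega \, d\omega
\int_0^{4p(p-\omega)} dQ^2 \left( p_T^4 + \tfrac12 Q^2 p_T^2 \right)
\frac{\im \Pi}{|Q^2 - \Pi|^2} \, .
\label{power}
\end{equation}
As a check, in a transparent medium the last factor becomes $\pi \delta(Q^2 - \Pi)$.
The $p_T^4$ term then reproduces the Cherenkov formula (3.2) of~\cite{MN}, and the
full matrix element reduces to equation (42) of~\cite{KT}. In an absorbing medium,
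however, the whole range of $Q^2$ contributes, whatever the sign of $\re \Pi$.

Now let $p \ge 2\Lambda$ and $u = Q^2/\omega^2$. We drop the term $Q^2 p_T^2/2$ and
keep only the region $\omega \le \Lambda$, $u \le 1$. There
$p_T^2 \ge \frac{7}{16} \, p^2 u/(1+u)$, and (c) gives
$|Q^2 - \Pi| \le \omega^2 (u + \epsilon)$. Thus
\begin{equation}
{\cal P} \; \ge \; \frac{49 \, G_N p^2}{256 \pi} \int_0^\Lambda \frac{d\omega}{\omega}
\int_0^1 \frac{u^2 \, P(u) \, du}{(1+u)^2 (u+\epsilon)^2} \, ,
\label{power2}
\end{equation}
where $P(u) \equiv \im \Pi(\omega, \omega\sqrt{1+u})$. By (a) and (b), $P$ is a
polynomial of degree at most $d$ that is non-negative for all $u \ge 0$, and
$P(0) = \im F$.

We claim that the inner integral in (\ref{power2}) is at least $w_d \, \im F$, where
\begin{equation}
w_1 = \frac12 - \sigma \, , \qquad
w_{d \ge 2} = \frac14 \left[ \frac{1}{(d+1)^2} - \sigma \right] , \qquad
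\sigma \equiv 2 \epsilon \ln \left( 1 + \frac1\epsilon \right) .
\label{wd}
\end{equation}
For our choice of $\epsilon$ we have $\sigma < 0.002$, so $w_d > 0$ for all
$d \le 20$. To prove the claim, note that
$u^2/(u+\epsilon)^2 \ge 1 - 2\epsilon/(u+\epsilon)$, and that the subtracted term
integrates to $\sigma$. For $d = 1$, positivity at large $u$ makes $P$
non-decreasing, so we may replace it by $P(0)$, which gives $w_1$. For general $d$ we
expand $P$ in Legendre polynomials of $2u - 1$. These are bounded by unity, so the
$l$-th coefficient has modulus at most $(2l+1) \int_0^1 P \, du$. Summing over
$l \le d$ shows that the maximum of $P$ on $[0,1]$ obeys
$P_{\max} \le (d+1)^2 \int_0^1 P \, du$. Since $(1+u)^2 \le 4$, the inner integral is
at least $\frac14 ( \int_0^1 P \, du - \sigma P_{\max} ) \ge w_d P_{\max} \ge w_d P(0)$,
as claimed.

We have shown that $-dp/dt \ge S p^2$ for all $p \ge 2\Lambda$, where
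\begin{equation}
S \; \equiv \; \frac{49 \, w_d \, G_N}{256\pi} \int_0^\Lambda \frac{d\omega}{\omega} \, \im F
\; \ge \; \frac{49 \, w_d \, b_m}{256\pi} \, \frac{G_N \Lambda^3}{M_1} \, .
\label{S}
\end{equation}
The last step uses $1/\omega \ge 1/\Lambda$ and (\ref{absorb}). It follows that $1/p$
grows by at least $SL$ over a distance $L$. A particle that arrives with momentum
$p \ge 2\Lambda$ must therefore have $S L p \le 1$, whatever its initial energy. This
gives our main result:
\begin{equation}
M_1 \; \ge \; \frac{49 \, w_d \, b_m}{256\pi} \; G_N \, L \, p \, \Lambda^3 .
\label{main}
\end{equation}

To apply (\ref{main}) we adopt the conservative prescription of Kosteleck\'y and
Tasson~\cite{KT}. The cosmic ray is taken to be an iron nucleus of energy $E$ that has
travelled $L = 10$~Mpc, and the radiating particle is a quark, treated as free, that
carries a tenth of the momentum of one nucleon. Thus $p = E/560$ and
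$G_N L = 10.5$~GeV$^{-3}$. We take $p = 2 \times 10^8$~GeV, corresponding to
$E \simeq 1.1 \times 10^{11}$~GeV, an energy exceeded by events at each of the nine
observatories listed in~\cite{KT}.\footnote{The parton description is appropriate
because the momentum transfers are of order $\omega$. By (c), frequencies below
10~GeV contribute less than 0.04~GeV$^3$ to the left-hand side of (\ref{absorb}),
whereas 1.6~GeV$^3$ is needed at the limit for $\Lambda = 10^8$~GeV.} For $d = 1$ and
any $\Lambda \le 10^8$~GeV we find
\begin{equation}
M_1 \; \gtrsim \; \left( \frac{\Lambda}{10^8~{\rm GeV}} \right)^3 \times
\begin{cases}
2.0 \times 10^{30}~{\rm GeV} & \text{(superluminal)} , \\
2.5 \times 10^{29}~{\rm GeV} & \text{(subluminal)} .
\end{cases}
\label{M1}
\end{equation}
Higher space derivatives change only the numerical coefficient. With
$\Lambda = 10^8$~GeV, the superluminal and subluminal limits are $4 \times 10^{27}$
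and $1 \times 10^{28}$~GeV for $d = 2$, and $2 \times 10^{27}$ and
$9 \times 10^{26}$~GeV for $d = 3$.\footnote{For $M_1 \lesssim 10^{12}$~GeV one must
lower $\Lambda$ or raise $\epsilon$ in order to satisfy (c). For $d = 1$ and
$\epsilon = 1$, the inner integral in (\ref{power2}) is at least
$P(0) \int_0^1 u^2 (1+u)^{-4} du = P(0)/24$. Using $w_1 = 1/24$ and
$\Lambda = \min(M_1/10, \, p/2)$ in (\ref{main}) extends the excluded range down to
about 0.2~GeV, the scale of the direct limits. At the lowest of these scales whole
nucleons radiate coherently, which increases the loss.} Like the Cherenkov limits,
these numbers inherit the uncertainties in $p$ and $L$, and carry no formal confidence
level. They stay far above $M_P$ even for a Galactic source at 10~kpc.

The superluminal limit in (\ref{M1}) exceeds the direct one~\cite{GWTC4} by some
thirty orders of magnitude. In the subluminal case the Cherenkov power is
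$G_N p^6/60 M_1^2$~\cite{KY}, which gives $M_1 \gtrsim 2 \times 10^{20}$~GeV for our
$p$ and $L$, nine orders of magnitude below (\ref{M1}). Conversely, the more
optimistic inputs that gave $5 \times 10^{26}$~GeV in~\cite{KY} would give
$10^{39}$~GeV in (\ref{main}). Our argument also needs a shorter extrapolation of
(\ref{law}). It excludes $M_1 = M_P$ for both signs once $\Lambda \gtrsim 40$~TeV,
whereas the Cherenkov power $G_N p^2 \Lambda^4/4 M_1^2$ from gravitons below
$\Lambda \ll p$ does so for one sign, and only if
$\Lambda \gtrsim 2 \times 10^4$~TeV.

The same reasoning applies to superluminal quadratic dispersion when $d = 1$. In this
case $\re F = -2\omega^4/3M_2^2 + q(\omega^2)$, and $J_4 = \pi/64$ for $m = 5$. Hence
(\ref{ineq}) gives $\int_0^\Lambda \im F \, d\omega \ge \pi \Lambda^5/96 M_2^2$, and
$S L p \le 1$ becomes
\begin{equation}
M_2 \; \gtrsim \; 1.4 \times 10^{19}~{\rm GeV}
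\left( \frac{\Lambda}{10^8~{\rm GeV}} \right)^2
\qquad (\xi = -1, \; d = 1) .
\label{M2}
\end{equation}
We obtain no new limit on $M_2$ if $\xi = +1$ or $d \ge 2$, since quadratic dispersion
can then occur without absorption.

Our limits rest on more theoretical input than the direct ones, and there are ways to
obtain linear dispersion outside our assumptions. One is a local parity-violating
term~\cite{KM}. This makes one helicity subluminal, so the Cherenkov limits apply to
it. Another is a real term proportional to $|{\bf k}|^3$, which violates (b) because
it is an instantaneous interaction falling as the sixth power of the distance. For
such a term with the superluminal sign, and for other responses of infinite range, we
do not improve on~\cite{GWTC4}. Nor do we address theories that deform the
conservation of energy and momentum.

We turn now to the second question, and suppose only that the group velocity has a
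constant value $c_g$ across an observed band $|\omega - \omega_c| \le W$. It may be
different elsewhere~\cite{rainbows}. We keep (a)--(c) with $d = 1$, and write
$f = F/2\omega$, so that $\kappa = \im f \ge 0$ is the attenuation of the amplitude
per unit length. We add the requirement that wave fronts do not outrun light, namely
$f/\omega \to \beta \ge 0$ at infinity. This is known to forbid a superluminal group
velocity in a transparent band, while allowing one in the presence of
absorption~\cite{LL,dRT}. We ask how large it can be.

Put $t = (\omega - \omega_c)/W$ and integrate $z(t)^2 f(\omega)$ around the upper
half-plane. The arc at infinity contributes $i \pi \beta W^2/4$, so the imaginary part
of the result is
\begin{equation}
\int_{|t| < 1} \left( \kappa \cos 2\theta - \re f \, \sin 2\theta \right) d\omega
\; + \int_{|t| > 1} z^2 \kappa \, d\omega \; = \; - \frac{\pi \beta W^2}{4} \; \le \; 0 \, .
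\end{equation}
Within the band $\re f = {\rm const} - (1 - 1/c_g) W \cos\theta$, so the term in
$\re f$ contributes $(1 - 1/c_g) \pi W^2/4$. The integral outside the band is
non-negative. If $\kappa \le \kappa_{\max}$ within the band, then
\begin{equation*}
- \int_{|t|<1} \kappa \cos 2\theta \, d\omega \; \le \;
\kappa_{\max} W \int_{-1/\sqrt2}^{1/\sqrt2} (1 - 2t^2) \, dt
\; = \; \frac{2\sqrt2}{3} \, \kappa_{\max} W .
\end{equation*}
Combining these statements, we obtain
\begin{equation}
1 - \frac{1}{c_g} \; \le \; \frac{8\sqrt2}{3\pi} \, \frac{\kappa_{\max}}{W} \, .
\label{fast}
\end{equation}

For GW170817 we take the band from 30 to 300~Hz, so that $W \simeq 850$~s$^{-1}$, and
the distance $\ell \simeq 40$~Mpc $\simeq 4.1 \times 10^{15}$~s. The right-hand side
of (\ref{fast}) is then $3.4 \times 10^{-19} \, \kappa_{\max} \ell$. The distance
inferred from the wave amplitude, $40^{+8}_{-14}$~Mpc~\cite{BNS}, agrees with that of
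the host galaxy, $40.7 \pm 2.4$~Mpc~\cite{host}, and the signal is well described by
an unattenuated chirp. We take this to indicate $\kappa_{\max} \ell \lesssim 1$, which
yields
\begin{equation}
c_g - c_\gamma \; \lesssim \; 4 \times 10^{-19} .
\label{cg}
\end{equation}
This value of $\kappa_{\max} \ell$ is an estimate, as we have not fitted the strain
data. However, even $\kappa_{\max} \ell = 10$, which would suppress the amplitude by a
factor of $2 \times 10^4$, leaves the bound below the tentative value of~\cite{EMN}.

For comparison, the arrival times of GW170817 and GRB~170817A give
$-3 \times 10^{-15} \le c_g - c_\gamma \le 7 \times 10^{-16}$~\cite{GRB}. The upper
limit (\ref{cg}) is three orders of magnitude stronger, and does not depend on when
the photons were emitted. On the other hand, it says nothing about $c_g < c_\gamma$,
and the timing limit remains the relevant one for theories with superluminal wave
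fronts. The limits (\ref{M1}) and (\ref{M2}) need no assumption about wave fronts.
Since (\ref{fast}) improves in proportion to the distance, a similar merger with an
identified host at 400~Mpc would gain another order of magnitude, even without a
$\gamma$-ray burst.

\end{document}
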